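# Logarithmic stretching of a population invading an array of oriented fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time shape of a cloud of independent random walkers that move among randomly placed parallel fibres, with an arbitrary drift along the fibres. The results hold at every fibre concentration, for almost every fixed arrangement of the fibres. When the walkers can spread transversally, two eigenvalues of the gyration tensor grow like $t$, while any nonzero drift makes the third grow like $t\log t$. The asphericity $A$ and prolateness $S$ then tend to the values of a rod at rate $1/\log t$, with a constant that we identify. The proof rests on an exact long-time tail and a quenched superdiffusive invariance principle for local observables on the planar percolation cluster.

## Introduction

Cells that invade connective tissue move between aligned fibres, and often follow a chemical gradient at the same time. Biased random walks are a standard description of such motion [1]. An image of the population shows a cloud of positions, and one would like to know what the form of this cloud says about the medium.

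The form is usually measured by the asphericity $A$ and the prolateness $S$, two invariants of the gyration tensor that come from polymer physics [2, 3]. Blavatska [4] computed them for independent walkers on $\mathbb Z^3$ with constant step probabilities $p_1,\dots,p_6$, and found that they do not depend on time. For disordered media, that paper proposes to replace the $p_i$ by their disorder averages. It applies this rule, without drift, to a random array of parallel fibres, and notes that the outcome is only qualitative.

Parallel structures are known to cause anomalous spreading when the drift varies from line to line [5]. In three dimensions this mechanism leads to a planar random walk in random scenery. Bolthausen [6] established its scale $\sqrt{t\log t}$, and the quenched invariance principle was proved in [7]. Nguyen [8] recently obtained the joint limit of all three coordinates, and also treated lattices with several oriented directions. These walks live on the full lattice, and with one oriented direction their transverse motion is independent of the scenery.

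Fibres raise a different difficulty, because the obstacles that modulate the drift also confine the transverse motion to a percolation cluster. Upper bounds on the relevant correlations are known for random conductances bounded below [9–11], and a planar limit theorem is known for reversible exclusion processes [12]. We know of no exact tail, and no limit theorem on the scale $\sqrt{t\log t}$, for such observables on a percolation cluster.

In the present work we prove both, and use them to solve the fibre model of [4] with arbitrary longitudinal drift. In particular, for drift velocity $v\neq0$ we find, almost surely,
$$
1-A\sim\frac{24\pi\,(\theta D)^2}{\chi\,v^2\log t},\qquad 2-S\sim3(1-A).
$$
Here $\theta$, $D$ and $\chi>0$ are the density, diffusion constant and a static variance of the planar infinite cluster. Thus the time independence found in [4] is destroyed by any positive concentration of fibres combined with any drift.

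Two methods are borrowed. The combination of a variance inequality with Duhamel's formula comes from [10, 11], and resampling arguments on percolation clusters appear in [13]. The martingale approximation goes back to [14], and a version with dyadic times and a logarithmic cutoff is used in [8].

Section 1 defines the model and states the known estimates that we use. Section 2 derives the results, ending with the shape law in Theorem 3. Section 3 treats particular cases, and Section 4 concludes.

## 1. The model

Let $\eta_x\in\{0,1\}$, $x\in\mathbb Z^2$, be independent, with $\mathbb P(\eta_x=0)=c$ and $q=1-c$. The line $\{x\}\times\mathbb Z$ is an impenetrable fibre if $\eta_x=0$. Otherwise $x$ is called open.

At each step a walker chooses among the unblocked directions, with probabilities proportional to positive weights $p_1,\dots,p_6$ of sum one. For $p_i=1/6$ this is the rule of [4]. We take
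$$
p_1=p_2=p_3=p_4=a,\qquad p_5+p_6=b,\qquad p_5-p_6=\delta. \tag{1}
$$
Its position is $R_t=(X_t,Z_t)\in\mathbb Z^2\times\mathbb Z$. The $N$ walkers start at the origin and move independently in the same $\eta$. We write $\langle\cdot\rangle$ for the average over trajectories at fixed $\eta$, and $\mathbb E$ for the average over $\eta$.

Let $c_*=1-p_c\approx0.407$, where $p_c$ is the site percolation threshold of $\mathbb Z^2$. For $c\ge c_*$ all open clusters are finite. For $c<c_*$ there is a unique infinite cluster $\mathcal C$, and the radius of a finite cluster has an exponential tail [15]. Until Section 3 we fix $0<c<c_*$. Let $d(x)$ be the number of open neighbours of $x$, and set
$$
\theta=\mathbb P(0\in\mathcal C),\quad \mathbb P_0=\mathbb P(\,\cdot\mid0\in\mathcal C),\quad \bar d=\mathbb E_0d(0),\quad \bar w=b+a\bar d,\quad v=\delta/\bar w .
$$

A *field* is a translation-covariant function $h(x)=h(x;\eta)$ that vanishes off $\mathcal C$. It is *centred* if $\mathbb Eh(0)=0$. It is *local* if $h(0)$ equals $1_{\mathcal C}(0)$ times a function of finitely many $\eta_y$. Two centred local fields will be needed:
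$$
f(x)=1_{\mathcal C}(x)\,(d(x)-\bar d),\qquad \ell(x)=1_{\mathcal C}(x)\sum_{y\in\mathcal C,\,y\sim x}(y-x).
$$
We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, put $\|h\|_p=\|h(0)\|_p$, and write $|\cdot|_2$ for the $\ell^2$ norm on the lattice. Bounds involving $p$ hold for every finite $p\geq 2$. Constants $C$ may depend on $p$, $c$ and $h$.

Let $Y$ be the continuous-time walk on $\mathcal C$ with generator
$$
L\varphi(x)=\sum_{y\in\mathcal C,\,y\sim x}(\varphi(y)-\varphi(x)).
$$
Its semigroup is $P_s$. Its kernel $K_s(x,y)$ is symmetric, and we set it to zero off $\mathcal C\times\mathcal C$. By symmetry and stationarity, $P_s$ is self-adjoint on fields and preserves their mean. The environment seen from $Y$ is stationary under $\mathbb P_0$.

We use three known facts.

**(F1)** On any subgraph of $\mathbb Z^2$, for $s\ge1$, the probability that $Y$ moves a distance $R$ by time $s$ is at most $Cs^3e^{-R^2/(C(s+R))}$. This follows from Carne's bound [16] and the Poisson tail of the number of jumps.

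**(F2)** There is $D=D(c)>0$ such that, $\mathbb P_0$-almost surely, $Y_s/\sqrt s$ converges in law to the centred Gaussian with covariance $2D\,\mathrm{Id}$ [17]. We put $\bar K_s(x)=(4\pi Ds)^{-1}e^{-|x|^2/(4Ds)}$.

**(F3)** There are $\alpha_0>0$ and a random variable $\mathcal X\ge1$ with all moments finite such that, on $\{0\in\mathcal C\}$,
$$
\begin{aligned}
K_s(0,x)&\le Cs^{-1}e^{-|x|^2/(C(s+|x|))}&&(s\ge\mathcal X),\\
|K_s(0,x)-K_s(y,x)|&\le Cs^{-1}(\mathcal X|y|/\sqrt s)^{\alpha_0}&&(y\in\mathcal C,\ \mathcal X|y|\le\sqrt s).
\end{aligned}
$$
These follow from Theorems 2.1, 2.2 and 3.1 and Proposition 3.2 of [18], applied with loop weights $4-d(x)$, and from Carne's bound at graph distances above $s$. Their geometric hypotheses and the comparison of graph and Euclidean distances hold for site percolation by [19, Theorems 1.10 and 1.13], with scales that have all moments.

Put $G_s(x)=(1+s)^{-1}(1+|x|/\sqrt{1+s})^{-3}$, so that $\sum_xG_s(x)\le C$ and $|G_s|_2^2\le C/(1+s)$. Use (F1) on the event $\mathcal X>s$, and interpolate between the two bounds in (F3). For some $\alpha\in(0,\frac12]$ and all $|y|\le\sqrt{1+s}$, this gives
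$$
\|K_s(0,x)\|_p\le CG_s(x),\qquad
\big\|1_{\mathcal C}(0)1_{\mathcal C}(y)\big(K_s(0,x)-K_s(y,x)\big)\big\|_p\le C\Big(\frac{|y|}{\sqrt{1+s}}\Big)^{\alpha}G_s(x). \tag{2}
$$
Since $P_s=P_{s/2}P_{s/2}$, every field then satisfies, for all $x,y$,
$$
\big\|1_{\mathcal C}(x)1_{\mathcal C}(y)\big(P_sh(x)-P_sh(y)\big)\big\|_p\le C\Big(\frac{|x-y|}{\sqrt{1+s}}\Big)^{\alpha}\|P_{s/2}h\|_{2p}. \tag{3}
$$

## 2. Results: Asymptotic shape parameters

As in [4], the gyration tensor of the population and its average are
$$
\widehat Q(t)=\frac1{N(N-1)}\sum_{j<k}(R^j_t-R^k_t)\otimes(R^j_t-R^k_t),\qquad Q(t)=\langle\widehat Q(t)\rangle .
$$
Thus $Q(t)$ is the covariance matrix of $R_t$ at fixed $\eta$. In terms of its eigenvalues $\lambda_i$, the definitions of $A$ and $S$ in [4] are equivalent to
$$
1-A=\frac{3\sum_{i<j}\lambda_i\lambda_j}{(\sum_i\lambda_i)^2},\qquad 2-S=\frac{9\sum_{i\ne j}\lambda_i^2\lambda_j}{(\sum_i\lambda_i)^3}. \tag{4}
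$$
A sphere has $A=S=0$, and a rod has $A=1$, $S=2$.

To find $Q(t)$, we study averages of local fields first in space, then against the heat kernel, and finally along a trajectory.

### 2.1. Spatial averages

Let $\eta^z$ be $\eta$ with the site $z$ closed, and put $\partial_zF=F(\eta)-F(\eta^z)$. Let $\mathcal F_z$ be generated by the sites that precede $z$ lexicographically. Revealing the sites in this order gives the martingale decomposition
$$
F-\mathbb EF=q^{-1}\sum_z(\eta_z-q)\,\mathbb E[\partial_zF\mid\mathcal F_z].
$$
Orthogonality, Burkholder's inequality and Stein's inequality for conditional expectations [20] yield
$$
\operatorname{Var}F=\frac cq\sum_z\big\|\mathbb E[\partial_zF\mid\mathcal F_z]\big\|_2^2,\qquad
\|F-\mathbb EF\|_p\le C\Big\|\Big(\sum_z|\partial_zF|^2\Big)^{1/2}\Big\|_p. \tag{5}
$$

Let $H_z=\mathcal C(\eta)\setminus\mathcal C(\eta^z)$. Apart from $z$, this set consists of finite clusters of $\eta^z$ adjacent to $z$. The law of $\eta^z$ has density at most $1/c$, so the radius of $H_z$ has an exponential tail. Hence a local field satisfies
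$$
\|\partial_zh(x)\|_p\le Ce^{-|x-z|/C}. \tag{6}
$$
Put $J_z=\sum_x\partial_zh(x)$. By (5), polarization and stationarity,
$$
\chi(h):=\sum_x\operatorname{Cov}(h(0),h(x))=\frac cq\big\|\mathbb E[J_0\mid\mathcal F_0]\big\|_2^2. \tag{7}
$$
We write $\chi=\chi(f)$. This constant depends only on $c$.

**Lemma 1.** *We have $\chi>0$.*

*Proof.* For a finite set $U$, let $e_U=\prod_{y\in U}(\eta_y-q)$. For every $z\in U$,
$$
\sum_x\mathbb E[f(x)e_U]=c\,\mathbb E[J_ze_{U\setminus\{z\}}].
$$
Suppose that $\chi=0$. Taking $z=\max U$ and using (7), we see that the left side vanishes for every nonempty $U$. Taking $z=0$ instead, we see that $J_0$ is orthogonal to all functions of $(\eta_y)_{y\neq0}$. Since $J_0$ is $\eta_0$ times such a function, $J_0=0$ almost surely.

However, with positive probability the $3\times3$ square centred at $0$ lies in $\mathcal C$. On that event $J_0=8-\bar d>0$. ∎

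Let $\psi_m$ be the uniform probability on $\Lambda_m=[-m,m]^2\cap\mathbb Z^2$. Applying (5), (6) and Young's inequality to the local field $1_{\mathcal C}$ gives
$$
\|\theta-\psi_m*1_{\mathcal C}(0)\|_p\le C/m. \tag{8}
$$
If a function $g$ vanishes off $\mathcal C$, then
$$
\theta g(x)-\psi_m*g(x_0)=\sum_y\psi_m(y-x_0)1_{\mathcal C}(y)\big(g(x)-g(y)\big)+\big(\theta-\psi_m*1_{\mathcal C}(x_0)\big)g(x). \tag{9}
$$

**Lemma 2.** *For $1\le m\le\sqrt s/2$ and every field $h$,*
$$
\|P_sh\|_p\le C\|\psi_m*h(0)\|_{2p}+C\big((m/\sqrt s)^\alpha+1/m\big)\|h\|_{2p}. \tag{10}
$$
*Moreover, as $s\to\infty$,*
$$
\sup_x\big\|K_s(0,x)-\theta^{-1}1_{\mathcal C}(0)1_{\mathcal C}(x)\bar K_s(x)\big\|_p=o(1/s). \tag{11}
$$

*Proof.* Apply (9) to $g=K_s(0,\cdot)$ with $x_0=x$. By (2), symmetry of the kernel and (8),
$$
\big\|\theta g(x)-1_{\mathcal C}(x)\,\psi_m*g(x)\big\|_p\le C\big((m/\sqrt s)^\alpha+1/m\big)G_s(x).
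$$
Multiplying by $h(x)$, summing over $x$ and moving the convolution onto $h$ gives (10).

For (11), take $m=\lfloor\varepsilon\sqrt s\rfloor$. The quantity $\psi_m*g(x)$ is the probability that $Y_s\in x+\Lambda_m$, divided by $|\Lambda_m|$. By (F2) and bounded convergence, on $\{0\in\mathcal C\}$ it equals $\bar K_s(x)+O(\varepsilon/s)+o(1/s)$ in $L^p$, uniformly in $x$. Now let $\varepsilon\to0$. ∎

The second assertion is a moment form of the local limit theorem of [18].

### 2.2. The long-time tail

Set $\gamma=\alpha/4$.

**Theorem 1.** *Every centred local field satisfies*
$$
\|P_sh\|_p\le C(1+s)^{-1/2},\qquad
\mathbb E_0[h(0)P_sh(0)]=\frac{\chi(h)+o(1)}{4\pi D\theta^2s}\quad(s\to\infty).
$$
*For the field $\ell$ one has the faster decay $\|P_s\ell\|_p\le C(1+s)^{-1/2-\gamma}$.*

*Proof.* Suppose that, for some $\beta\in[0,\frac12]$,
$$
\|P_sh\|_p\le C(1+s)^{-\beta}\quad\text{for all }p\text{ and }s. \tag{12}
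$$
This holds for $\beta=0$, and we shall improve the exponent. For large $s$, put
$$
m=\lceil s^{1/4}\rceil,\qquad u_r=P_r(\psi_m1_{\mathcal C}),\qquad F=\psi_m*P_sh(0)=\sum_xu_s(x)h(x).
$$
Then $\mathbb EF=0$. By (3), (8) and (9),
$$
\big\|1_{\mathcal C}(x)\big(\theta P_sh(x)-F\big)\big\|_p\le Cs^{-\beta-\gamma}\qquad(x\in\Lambda_m). \tag{13}
$$

*Step 1: closing one site.* Write
$$
\partial_zF=T_z+E_z,\qquad T_z=\sum_xu_s(x)\,\partial_zh(x).
$$
If $z\notin\mathcal C$, the cluster does not change and $E_z=0$.

For $z\in\mathcal C$, let $g^z_r$ be $P_rh$ computed in the environment $\eta^z$. Let $B_z$ be the nonempty set of neighbours of $z$ in $\mathcal C(\eta^z)$, and let $x_z$ be its first element. On $\mathcal C(\eta^z)$, the two generators differ only through the edges from $B_z$ to $z$. Differentiating $\sum_xu_r(x)g^z_{s-r}(x)$ in $r$ therefore gives
$$
E_z=\int_0^s\sum_{x\in B_z}\big(u_r(z)-u_r(x)\big)\,g^z_{s-r}(x)\,dr. \tag{14}
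$$
The same edges are the only ones leaving $H_z$, so
$$
\sum_{x\in B_z}\big(u_r(z)-u_r(x)\big)=-\sum_{y\in H_z}Lu_r(y).
$$
Consequently,
$$
E_z=\int_0^s\Big[\sum_{x\in B_z}\big(u_r(z)-u_r(x)\big)\big(g^z_{s-r}(x)-g^z_{s-r}(x_z)\big)-g^z_{s-r}(x_z)\sum_{y\in H_z}Lu_r(y)\Big]dr. \tag{15}
$$

*Step 2: the terms $E_z$ are small.* By (14) and (F1), the sites with $|z|>s$ contribute $O(s^{-2})$ to $|E|_2$. Over the sites $z\in\mathcal C$ with $|z|\le s$, define
$$
\omega_r=\max_z\max_{x\in B_z}|g^z_r(x)-g^z_r(x_z)|,\qquad \mu_r=\max_z|g^z_r(x_z)|,\qquad \varrho=1+\max_z\max_{y\in H_z}|y-z|.
$$
Each maximum involves $O(s^2)$ variables. All their moments are controlled by (3), (12) and the tail of $H_z$, since the law of $\eta^z$ has bounded density. Bounding a maximum by a sum of high powers gives, for every $\varepsilon>0$,
$$
\|\omega_r\|_p\le Cs^\varepsilon(1+r)^{-\beta-\alpha/2},\qquad \|\mu_r\|_p\le Cs^\varepsilon(1+r)^{-\beta},\qquad \|\varrho\|_p\le Cs^\varepsilon .
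$$
From (15),
$$
|E|_2\le Cs^{-2}+C\int_0^s\big(|\nabla u_r|_2\,\omega_{s-r}+\varrho^2\,|Lu_r|_2\,\mu_{s-r}\big)\,dr,
$$
where $\nabla$ is taken along the edges of $\mathcal C$. The spectral theorem gives
$$
|\nabla u_r|_2\le C(1+r)^{-1/2}|u_{r/2}|_2,\qquad |Lu_r|_2\le C(1+r)^{-1}|u_{r/2}|_2 .
$$
In the first term we use $\big\||u_r|_2\big\|_p\le C(1+r)^{-1/2}$, which follows from (2). In the second we use $|u_r|_2\le|\psi_m|_2\le s^{-1/4}$. Since $\beta+\alpha/2<1$, for small $\varepsilon$ we obtain
$$
\big\||E|_2\big\|_p\le Cs^{3\varepsilon}\big(s^{-\beta-\alpha/2}+s^{-\beta-1/4}\big)\log s\le Cs^{-\beta-\gamma}. \tag{16}
$$

*Step 3: decay.* We have $\|u_s(x)\|_p\le CG_s(x)$. Together with (6) and Young's inequality, this gives $\sum_z\|T_z\|_p^2\le C/s$. Now (5), (13) and (16) imply
$$
\|P_sh\|_p\le C\big(s^{-1/2}+s^{-\beta-\gamma}\big).
$$
After finitely many iterations, (12) holds with $\beta=\frac12$. We take this value from now on.

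For $h=\ell$, summation by parts shows that
$$
T_z=-\sum_{\{x,y\}}\big(u_s(y)-u_s(x)\big)(y-x),
$$
where the sum runs over the edges of $\mathcal C$ that meet $H_z$. The second bound in (2) then gives $\sum_z\|T_z\|_p^2\le Cs^{-1-\alpha}$. Using (5), (13) and (16) once more proves the faster decay.

*Step 4: the constant.* By (8), (11) and $m=o(\sqrt s)$, the norms $\|1_{\mathcal C}(x)(u_s(x)-\bar K_s(x))\|_4$ are $o(1/s)$ uniformly in $x$. Their sum over $x$ is bounded, so the sum of their squares is $o(1/s)$. Also $|\bar K_s(\cdot+y)-\bar K_s|_2\le C|y|/s$. With (6) and (16), this shows that
$$
\sum_z\|\partial_zF-\bar K_s(z)J_z\|_2^2=o(1/s).
$$
By (5) and (7),
$$
\mathbb EF^2=\chi(h)\,|\bar K_s|_2^2+o(1/s)=\frac{\chi(h)+o(1)}{8\pi Ds}.
$$
Square the approximation (13), average it against $\psi_m$, and use (8). The result is
$$
\theta^2\|P_sh\|_2^2=\theta\,\mathbb EF^2+o(1/s).
$$
Finally, $\mathbb E_0[h(0)P_sh(0)]=\theta^{-1}\|P_{s/2}h\|_2^2$. ∎

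### 2.3. Averages along a trajectory

Put $I_t[h]=\int_0^th(Y_s)\,ds$ and $\sigma_h^2=\chi(h)/(2\pi D\theta^2)$.

**Theorem 2.** *Let $h$ be a centred local field. For $\mathbb P_0$-almost every $\eta$, as $t\to\infty$,*
$$
\Big(\frac{Y_{ts}}{\sqrt t},\ \frac{I_{ts}[h]}{\sqrt{t\log t}}\Big)_{s\ge0}\ \Longrightarrow\ \big(\sqrt{2D}\,W_s,\ \sigma_hW'_s\big)_{s\ge0},
$$
*where $W$ and $W'$ are independent standard Brownian motions in dimensions two and one. Every moment of the supremum over $s\le1$ is bounded in $t\ge2$, both at fixed $\eta$ and after averaging over $\mathbb P_0$.*

*Proof.* In this proof, $\|\cdot\|_p$ includes the average over both $\mathbb P_0$ and the walk, and $p\ge4$. We use the following consequence of the Borel–Cantelli lemma:
$$
\|\xi_n\|_p=O(n^{-1/3})\ \text{ for all }p\quad\Longrightarrow\quad\text{almost surely, }\langle|\xi_n|^p\rangle\to0\ \text{ for all }p. \tag{17}
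$$
Take $t=2^n$, and let $T$ be the largest power of $2$ not exceeding $t\,n^{-10-4/\alpha}$.

*Step 1: martingale approximation.* Write $M_s[\varphi]=\varphi(Y_s)-\varphi(0)-I_s[L\varphi]$. For a bounded field $\varphi$ and $1\le U\le t$, put
$$
\mathcal N_U(\varphi)=\|\varphi\|_p+U\|L\varphi\|_p .
$$
On a time interval of length $U$, stationarity and Doob's inequality bound the oscillations of $M[\varphi]$ and $\varphi(Y)$ by $C\mathcal N_U(\varphi)$ in $L^p$. Cutting $[0,t]$ into such intervals and using Burkholder's inequality gives
$$
\begin{aligned}
\Big\|\sup_{s\le t}|\varphi(Y_s)|\Big\|_p&\le C(t/U)^{1/4}\mathcal N_U(\varphi),\\
\Big\|\sup_{s\le t}\big(|M_s[\varphi]|+|I_s[L\varphi]|\big)\Big\|_p&\le C(t/U)^{1/2}\mathcal N_U(\varphi).
\end{aligned} \tag{18}
$$

Let $\varphi^h_U=\int_0^UP_sh\,ds$, so that $L\varphi^h_U=P_Uh-h$. By Theorem 1,
$$
\mathcal N_{2^j}\big(\varphi^h_{2^j}-\varphi^h_{2^{j-1}}\big)\le C2^{j/2}.
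$$
For $h=\ell$ this bound gains a factor $2^{-j\gamma}$. We have the identity
$$
I_s[h]-M_s[\varphi^h_T]=\varphi^h_T(0)-\varphi^h_T(Y_s)+I_s[P_th]-I_s\big[L(\varphi^h_t-\varphi^h_T)\big].
$$
Apply (18) to each dyadic piece. Uniformly for $s\le t$, the first three terms are $O(\sqrt t)$ in $L^p$. The last term contains $O(\log n)$ pieces and is $O(\sqrt t\log n)$. For $h=\ell$, the whole right side is $O(\sqrt t\,T^{-\gamma})$.

Define the $\mathbb R^3$-valued function
$$
\Phi(x)=\big(x+\varphi^\ell_T(x),\ \varphi^h_T(x)/\sqrt{\log t}\big).
$$
Since $Y_s-I_s[\ell]$ is the martingale associated with the function $x\mapsto x$, we conclude that
$$
\Big\|\sup_{s\le t}\big|\big(Y_s,\,I_s[h]/\sqrt{\log t}\big)-M_s[\Phi]\big|\Big\|_p\le C\sqrt t\,n^{-1/3}. \tag{19}
$$
Summing (18) over the dyadic pieces also gives
$$
\Big\|\sup_{s\le T}|M_s[\Phi]|\Big\|_p\le C\sqrt{Tn}, \tag{20}
$$
and shows that the two planar components of $M_t[\Phi]$ are $O(\sqrt t)$ in $L^p$.

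*Step 2: the mean bracket.* The predictable bracket of $M[\varphi]$ and $M[\varphi']$ is $I[\Gamma(\varphi,\varphi')]$, where
$$
\Gamma(\varphi,\varphi')(x)=\sum_{y\in\mathcal C,\,y\sim x}\big(\varphi(y)-\varphi(x)\big)\big(\varphi'(y)-\varphi'(x)\big).
$$
If $\varphi$ is a field and $\varphi'$ has stationary increments, then $\mathbb E_0\Gamma(\varphi,\varphi')=-2\mathbb E_0[\varphi L\varphi']$. Theorem 1 therefore gives
$$
\mathbb E_0\Gamma(\varphi^h_T,\varphi^h_T)=2\int_0^T\mathbb E_0\big[h\,(P_sh-P_{s+T}h)\big]\,ds=(\sigma_h^2+o(1))\log t .
$$
The mixed terms satisfy
$$
\mathbb E_0\Gamma(\varphi^h_T,\,x+\varphi^\ell_T)=-2\mathbb E_0[\varphi^h_T\,P_T\ell]=O(T^{-\gamma}).
$$
The planar block of $t\,\mathbb E_0\Gamma(\Phi,\Phi)$ is the averaged covariance of the planar part of $M_t[\Phi]$. By (19), (F2) and the moment bound above, it equals $(2D\,\mathrm{Id}+o(1))t$. Hence
$$
\mathbb E_0\Gamma(\Phi,\Phi)\to\operatorname{diag}(2D,2D,\sigma_h^2). \tag{21}
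$$

*Step 3: concentration of the bracket.* Fix $e\in\mathbb R^3$, and put
$$
\Gamma=\Gamma(e\cdot\Phi,e\cdot\Phi),\quad \bar\Gamma=\mathbb E_0\Gamma,\quad b_i=\int_{iT}^{(i+1)T}\Gamma(Y_s)\,ds,\quad V=\int_0^TP_s\Gamma\,ds-T\bar\Gamma1_{\mathcal C}.
$$
The field $V$ is centred. By (20), the Burkholder–Davis–Gundy inequality and Jensen's inequality,
$$
\|b_i\|_p+\|V\|_p\le CTn .
$$

We next show that $V$ is nearly local. Let $r=\lceil n\sqrt T\rceil$, and resample $\eta$ outside $\Lambda_r$. Except with probability $Ce^{-r/C}$, the origin lies in both infinite clusters or in neither.

In the first case, $V(0)$ is the expectation of a quantity of size $O(T^3)$. This quantity involves a walk from $0$, followed by a bounded number of walks started at or next to its endpoint, each run for time at most $T$. The walks can be coupled in the two environments unless one of them travels a distance $r/4$. By (F1), that has probability at most $CT^3e^{-n^2/C}$.

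Thus $V(0)$ is within $C/t$ in $L^p(\mathbb P)$ of its conditional expectation given $\eta|_{\Lambda_r}$. Translates of this conditional expectation are independent within each residue class modulo $2r+1$. It follows that, for $m\ge r$,
$$
\|\psi_m*V(0)\|_p\le C(r/m)\,Tn+C/t.
$$
Choose $m=n^2r$ and $k=\lceil n^{6+4/\alpha}\rceil$. Then (10) gives
$$
\|P_{kT}V\|_p\le CT/n.
$$

For $i\ge k$, the conditional mean of $b_i$, given $\eta$ and the path up to time $(i-k)T$, is $T\bar\Gamma+P_{kT}V(Y_{(i-k)T})$. The deviations of the $b_i$ from these conditional means form a martingale difference sequence along each residue class of $i$ modulo $k+1$. We bound the first $k$ blocks directly and the rest by Burkholder's inequality. For every integer $j\le t/T$, this yields
$$
\|I_{jT}[\Gamma]-jT\bar\Gamma\|_p\le Ct/n+C\sqrt{kt/T}\;Tn\le Ct/n. \tag{22}
$$

*Step 4: convergence.* By (20), the largest jump of $M[\Phi]$ on $[0,t]$ has $L^p$ norm at most
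$$
C(t/T)^{1/4}\sqrt{Tn}\le C\sqrt t\,n^{-2}.
$$
Apply (17) to this bound, to (19), and to (22) at dyadic fractions of $t$. Almost surely, the rescaled jumps and approximation errors vanish in every moment at fixed $\eta$. By polarization and monotonicity, the rescaled bracket at time $st$ converges to $s$ times the matrix in (21).

The martingale invariance principle [21, Theorem 7.1.4] now gives convergence on $[0,1]$ along $t=2^n$. Burkholder's inequality, in terms of the bracket and the largest jump, gives both moment bounds. General $t$ and general time horizons follow by passing to the next sufficiently large power of $2$ and using Brownian scaling. ∎

### 2.4. The shape of the population

Define
$$
\lambda_\perp=\frac{2aD}{\bar w}\,t,\qquad
\lambda_\parallel=\frac t{\bar w}\Big(b+\frac{a\,\chi\,v^2}{2\pi D\theta^2}\log t\Big),\qquad
\mathsf E_t=\operatorname{diag}(\lambda_\perp,\lambda_\perp,\lambda_\parallel)^{1/2}.
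$$
The ratio $\rho_t=\lambda_\perp/\lambda_\parallel$ satisfies
$$
\frac1{\rho_t}=\frac b{2aD}+\frac{\chi\,v^2\log t}{4\pi(\theta D)^2}. \tag{23}
$$

**Theorem 3.** *Fix $0<c<c_*$ and $a,b>0$ with $4a+b=1$. For $\mathbb P_0$-almost every $\eta$, the following statements hold as $t\to\infty$, uniformly in $|\delta|<b$.*

1. *The vector $\mathsf E_t^{-1}(X_t,\,Z_t-vt)$ converges to a standard Gaussian vector in $\mathbb R^3$, together with all its moments.*
2. *We have $\mathsf E_t^{-1}Q(t)\mathsf E_t^{-1}\to\mathrm{Id}$. The eigenvalues of $Q(t)$ are $\lambda_\perp$, $\lambda_\perp$ and $\lambda_\parallel$, up to factors $1+o(1)$.*
3. *The shape parameters satisfy*
$$
1-A\sim1-\Big(\frac{1-\rho_t}{1+2\rho_t}\Big)^2,\qquad 2-S\sim2-2\Big(\frac{1-\rho_t}{1+2\rho_t}\Big)^3. \tag{24}
$$

*Statements 2 and 3 also hold for the disorder-averaged tensor $\mathbb E_0Q(t)$.*

*Proof.* Run $Y$ together with an independent Poisson process $\Pi$ of rate $b/a$. Regard each jump of $Y$ as a transverse step. Regard each point of $\Pi$ as a longitudinal step, with an independent sign of mean $\delta/b$. The resulting sequence of steps has exactly the law of the walk in Section 1.

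Let $\tau_t$ be the time of the $t$-th step, and let $\nu_t=\Pi(\tau_t)$ be the number of longitudinal steps so far. Then $X_t=Y_{\tau_t}$. The total step rate at $x\in\mathcal C$ is $\bar w/a+f(x)$, so
$$
t=\frac{\bar w}a\,\tau_t+I_{\tau_t}[f]+m_t,\qquad \nu_t=\frac ba\,\tau_t+m_t',
$$
where $m_t$ and $m'_t$ are compensated counting processes evaluated at $\tau_t$.

The time $\tau_t$ is at most the $t$-th point of $\Pi$. That point is independent of $Y$ and has $L^p$ norm $O(t)$. Hence $m_t$ and $m_t'$ are $O(\sqrt t)$ in every moment. By Theorem 2, $Y_{\tau_t}/\sqrt t$ and $I_{\tau_t}[f]/\sqrt{t\log t}$ also have bounded moments. It follows that $\tau_t/t\to a/\bar w$ in probability, and that
$$
\nu_t-\frac{bt}{\bar w}=-\frac b{\bar w}\,I_{\tau_t}[f]+O(\sqrt t)
$$
in every moment. Theorem 2 now shows that
$$
\frac{X_t}{\sqrt t}\qquad\text{and}\qquad\frac{\nu_t-bt/\bar w}{\sqrt{t\log t}}
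$$
converge to independent Gaussians, with covariance $(2aD/\bar w)\,\mathrm{Id}$ and variance $ab^2\sigma_f^2/\bar w^3$ respectively. None of these variables depends on $\delta$.

Write
$$
Z_t-vt=\frac\delta b\Big(\nu_t-\frac{bt}{\bar w}\Big)+\zeta_t .
$$
Given $(Y,\Pi)$, the variable $\zeta_t$ is a sum of $\nu_t$ independent centred bounded variables, each of variance $1-\delta^2/b^2$. Along any sequence of values of $\delta$, the variable $\zeta_t/\sqrt t$ therefore has bounded moments. It is asymptotically Gaussian with variance $(1-\delta^2/b^2)\,b/\bar w$, and asymptotically independent of the preceding variables.

The two asymptotic variances that make up $Z_t-vt$ add to
$$
\lambda_\parallel-\frac{\delta^2t}{b\bar w}.
$$
By Lemma 1, the subtracted term is $O(\lambda_\parallel/\log t)$ uniformly in $\delta$. This proves statement 1.

Convergence of the first two moments and the min–max principle give statement 2. The polynomials in (4) have positive coefficients, so relative errors $o(1)$ in the eigenvalues give relative errors $o(1)$ in $1-A$ and $2-S$. This proves (24).

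The averaged moment bounds in Theorem 2 make $\mathsf E_t^{-1}Q(t)\mathsf E_t^{-1}$ uniformly integrable under $\mathbb P_0$, which gives the last assertion. ∎

## 3. Examples

**1) No drift.** For $\delta=0$, the shape converges to that of a spheroid with $\rho=2aD/b$. For $p_i=1/6$, the case considered in [4],
$$
A\to\Big(\frac{1-D}{1+2D}\Big)^2,\qquad S\to2\Big(\frac{1-D}{1+2D}\Big)^3 .
$$
This case needs only the known diffusive estimates, and not Theorems 1 and 2.

The averaging rule of [4] gives $A=[c(4+3c+2c^2+c^3)/10]^2$, which is about $0.16\,c^2$ for small $c$. Kinetic theory gives $D=1-(\pi-1)c+O(c^2)$ [22], an expansion that we quote without proof. Inserting it into the exact limit gives $A\approx0.51\,c^2$, about three times as large.

**2) Blocked transverse motion.** Suppose that the origin is open and lies in a finite cluster. For $c\geq c_*$ every open cluster is finite. Here the $p_i>0$ may be arbitrary, with $b=p_5+p_6$ and $\delta=p_5-p_6$ as before.

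Since $X_t$ is bounded, two eigenvalues of $Q(t)$ are bounded by interlacing. Each step is longitudinal with probability at least $b$. Conditioning on the transverse path therefore gives
$$
Q_{33}(t)\ge(1-\delta^2/b^2)\,bt .
$$
By (4), both $1-A$ and $2-S$ are $O(1/t)$. The rod limit thus holds for all $c\ge c_*$, whereas the averaging rule gives only $A\approx0.05$ at $c=c_*$.

**3) Drift along the fibres.** For $0<c<c_*$ and fixed $\delta\neq0$, we have $\rho_t\to0$. Equation (24) becomes
$$
1-A\sim\frac{24\pi(\theta D)^2}{\chi\,v^2\log t},\qquad 2-S\sim\frac{72\pi(\theta D)^2}{\chi\,v^2\log t}. \tag{25}
$$
Any positive constant step probabilities give a time-independent $A<1$. Hence no substitution of effective $p_i$ into the formulas of [4] can reproduce (25).

As $c\to0$, the variable $J_0$ associated with $f$ tends to $4$ in $L^2$. Indeed, it equals $8-\bar d$ with probability tending to one, and Peierls' estimate bounds its moments uniformly. By (7), $\chi\sim16c$. With the expansion of $D$ quoted above, the constant in the first relation of (25) is approximately $3\pi/(2c\delta^2)$.

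Because Theorem 3 is uniform in $\delta$, it also covers the crossover in which $\delta\to0$ with $\delta^2\log t$ fixed. If $b<2aD$, the cloud is oblate for small values of $\delta^2\log t$. It is spherical when the right side of (23) equals one, and prolate beyond that value.

**4) A single snapshot.** Let $\widehat A$ be the asphericity of the unaveraged tensor $\widehat Q(t)$, and keep $0<c<c_*$. If $N\to\infty$ with $t$, at any rate, the bounded fourth moments imply that
$$
\mathsf E_t^{-1}\widehat Q(t)\mathsf E_t^{-1}\to\mathrm{Id}
$$
in probability. Thus (24) holds in probability for the snapshot itself.

For fixed $N\ge3$, the same matrix multiplied by $N-1$ converges in law to the Gram matrix of three independent standard Gaussian vectors $g_1,g_2,g_3\in\mathbb R^{N-1}$. If $\delta\ne0$, equation (4) gives
$$
\frac{1-\widehat A}{3\rho_t}\ \Longrightarrow\ \frac{|g_1^\perp|^2+|g_2^\perp|^2}{|g_3|^2},
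$$
where $\perp$ denotes projection orthogonal to $g_3$. The limit is a ratio of independent chi-square variables with $2N-4$ and $N-1$ degrees of freedom.

## 4. Conclusions

We have found the asymptotic shape of a population among parallel fibres, for every fibre concentration and every longitudinal drift. When the walkers start in the infinite transverse cluster, the shape is governed by the single ratio (23). Without drift it settles to a spheroid. With drift it stretches to a rod according to (25).

The stretching has a simple origin. A walker next to a fibre has fewer transverse moves, so it advances faster along the axis. Planar diffusion returns to the same neighbourhoods often enough to give these velocity differences a $1/t$ correlation tail. If a blocked attempt instead cost a time step, the axial velocity would be uniform and the logarithm would disappear. Theorems 1 and 2 apply to every centred local observable, so they can also be used for other local rules of axial motion.

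We have not treated unequal transverse weights on the infinite cluster. In particular, a transverse drift makes dead ends act as traps, and its effect on the shape requires different methods.

## References

1. E. A. Codling, M. J. Plank and S. Benhamou, Random walk models in biology. *J. R. Soc. Interface* **5** (2008) 813–834.
2. J. A. Aronovitz and D. R. Nelson, Universal features of polymer shapes. *J. Physique* **47** (1986) 1445–1456.
3. J. Rudnick and G. Gaspari, The asphericity of random walks. *J. Phys. A* **19** (1986) L191–L194.
4. V. Blavatska, On the shape of invading population in anisotropic environments. arXiv:1806.07482.
5. G. Matheron and G. de Marsily, Is transport in porous media always diffusive? A counterexample. *Water Resour. Res.* **16** (1980) 901–917.
6. E. Bolthausen, A central limit theorem for two-dimensional random walks in random sceneries. *Ann. Probab.* **17** (1989) 108–115.
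7. N. Guillotin-Plantard, J. Poisat and R. Soares dos Santos, A quenched functional central limit theorem for planar random walks in random sceneries. arXiv:1306.3635.
8. T.-M. Nguyen, Superdiffusive invariance principles for the 3D Manhattan walk and the Matheron–de Marsily model. arXiv:2612.38053.
9. J.-C. Mourrat, Variance decay for functionals of the environment viewed by the particle. arXiv:0902.0204.
10. A. Gloria, S. Neukamm and F. Otto, Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics. *Invent. Math.* **199** (2015) 455–515.
11. P. de Buyer and J.-C. Mourrat, Diffusive decay of the environment viewed by the particle. arXiv:1412.6313.
12. C. Gu, L. Yang and L. Zhao, Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases. arXiv:2606.13442.
13. P. Dario, Optimal corrector estimates on percolation clusters. arXiv:1805.00902.
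14. C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Commun. Math. Phys.* **104** (1986) 1–19.
15. H. Kesten, *Percolation Theory for Mathematicians*. Birkhäuser (1982).
16. T. K. Carne, A transmutation formula for Markov chains. *Bull. Sci. Math.* **109** (1985) 399–405.
17. E. B. Procaccia, R. Rosenthal and A. Sapozhnikov, Quenched invariance principle for simple random walk on clusters in correlated percolation models. *Probab. Theory Relat. Fields* **166** (2016) 619–657.
18. M. T. Barlow and B. M. Hambly, Parabolic Harnack inequality and local limit theorem for percolation clusters. *Electron. J. Probab.* **14** (2009) 1–26; arXiv:0810.2467.
19. A. Sapozhnikov, Random walks on infinite percolation clusters in models with long-range correlations. *Ann. Probab.* **45** (2017) 1842–1898; arXiv:1410.0605.
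20. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*. Princeton University Press (1970), Chapter IV.
21. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*. Wiley (1986).
22. Th. M. Nieuwenhuizen, P. F. J. van Velthoven and M. H. Ernst, Diffusion and long-time tails in a two-dimensional site-percolation model. *Phys. Rev. Lett.* **57** (1986) 2477–2480.
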